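\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The optimal bound in Avdonin's theorem]{On the optimal lower Riesz basis bound in Avdonin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the lower Riesz basis bound in Avdonin's theorem on averaged perturbations decays only polynomially in the block length, in the separation constant, and in the distance of the averages from $1/4$, and we find the exact exponents. The best previous estimate was exponential in all three. As an application we prove a conjecture of Austin and Trefethen on the $2$-norm Lebesgue constant of perturbed equispaced points.
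\end{abstract}

\maketitle

\section{Introduction}

Given a real sequence $\Lambda=\{\lambda_n\}_{n\in\Z}$, put $E(\Lambda):=\{e^{2\pi i\lambda_n t}\}_{n\in\Z}$. This system is a \textit{Riesz basis} in $L^2[0,1]$ if it is complete there and, for some $A,B>0$, all finite sums satisfy
\[
A\sum|a_n|^2\leq \Big\|\sum a_ne^{2\pi i\lambda_n t}\Big\|^2_{L^2[0,1]}\leq B\sum|a_n|^2.
\]
The best constant on the left is the \textit{lower Riesz basis bound} $A(\Lambda)$. We study how small it can be when the perturbations $\mu_n:=\lambda_n-n$ are small on average.

Kadetz \cite{Kadetz} proved that if $|\mu_n|\leq\mu<1/4$ then $E(\Lambda)$ is a Riesz basis. His argument gives $A(\Lambda)\geq 1-\sin 2\pi\mu$, and Abakumov, Belov and Mironov \cite{ABM} have recently shown that this value is attained. Avdonin \cite{Avdonin} found that only the averages of the $\mu_n$ need to stay below $1/4$. His theorem states that $E(\Lambda)$ is a Riesz basis in $L^2[0,1]$ whenever, for some $0<\delta\leq1$, $L>0$, $N\in\N$ and $0\leq\mu^*<1/4$,
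\begin{align}
|\lambda_n-\lambda_k|&\geq\delta &&\forall n\neq k,\label{sep}\\
|\mu_n|&\leq L &&\forall n\in\Z,\label{bdd}\\
\Big|\frac1N\sum_{n=mN}^{(m+1)N-1}\mu_n\Big|&\leq\mu^* &&\forall m\in\Z.\label{avg}
\end{align}
We denote by $A_*=A_*(\delta,L,N,\mu^*)$ the infimum of $A(\Lambda)$ over all such sequences.

The first explicit estimate of $A_*$, due to Lindner \cite{Lindner}, decays at a double exponential rate. The best estimate known to us is that of Alemany and Nitzan \cite[Theorem 4.2]{AN},
\begin{equation}\label{AN bound}
A(\Lambda)\geq \frac{1}{7\delta}\exp\Big(-\frac{960\pi L^2N}{\delta(1-4\mu^*)^2}\Big)\sin^2\frac{\pi}{4}(1-4\mu^*).
\end{equation}

The true rate turns out to be polynomial in $\delta$, $N$ and $1-4\mu^*$. To describe it put
\[
M:=1+\frac{N}{1+L},\qquad K:=\int_1^Mt^{4L-2}\,dt,
\]
and, with $\{x\}=x-\lfloor x\rfloor$,
\[
Q:=K+\frac{M^{4L-1}}{1-4\mu^*},\qquad
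\kappa:=\frac{\delta^{-\lfloor 2L\rfloor}}{\delta+1-\{2L\}}.
\]
In Theorem \ref{thm:main} we prove that, for all values of the parameters,
\begin{equation}\label{intro lower}
A_*\geq e^{-C(1+L)}(\kappa Q)^{-2},
\end{equation}
where $C$ is an absolute constant. In Theorem \ref{thm:sharp} we prove the converse: if $\mu^*\leq L$, $\delta\leq1/2$ and $N\geq1000(1+L)$, then
\begin{equation}\label{intro upper}
A_*\leq e^{C(1+L)}(\kappa Q)^{-2}.
\end{equation}
For bounded $L$ this determines $A_*$ up to a constant factor, uniformly through the critical value $L=1/4$. In particular, in this range and up to factors which depend only on $L$, the order of $A_*$ is
\[
\begin{cases}
\big(\log N+\frac1{1-4\mu^*}\big)^{-2}, & L=1/4,\\[4pt]
(1-4\mu^*)^2\,\delta^{2\lfloor2L\rfloor}\,N^{2-8L}, & L>1/4.
\end{cases}
\]
Short blocks are treated in Corollary \ref{cor:log}. There we find that for all $L\geq1$, $N\geq2$ and $\delta\leq1/2$, the quantity $\log(1/A_*)$ lies between two absolute positive multiples of
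\begin{equation}\label{intro log}
L\log\frac1\delta+L\log\Big(1+\frac NL\Big)+\log\frac1{1-4\mu^*}.
\end{equation}

A closely related question arises in trigonometric interpolation. Move each of $d$ equispaced points on the circle by at most $L$ times their spacing, and consider the $\ell^2\to L^2$ norm of the interpolation operator. For $L<1/4$ this norm is bounded in $d$, see \cite{MS,YT,ACL}. For $1/4<L<1/2$, Austin and Trefethen \cite{AT} conjectured that it is $O(d^{4L-1})$. Chen, Lin and Zhang \cite{CLZ} obtained the bound $O(d^{4L-1}\log d)$ and showed that the power cannot be lowered. Corollary \ref{cor:AT} removes the logarithm and so proves the conjecture.

As in the work of Pavlov \cite{Pav} and its developments \cite{HNP,LS,AN}, we relate $A(\Lambda)$ to the norm of the Riesz projection in a weighted space. The exponential loss in (\ref{AN bound}) comes from moving $\Lambda$ far from the real line, until the weight satisfies the Helson--Szeg\H{o} condition \cite{HS}. We stay at height $1+L$, and instead majorize the weight and its reciprocal by $\re\Phi$ and $\re(1/\Phi)$, with $\Phi$ analytic. One function $\Phi$ is used on each block, and one more handles the interaction between blocks. The explicit map in Lemma \ref{lem:phi} allows this to be done with no logarithmic loss.

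\begin{remark}
The constant $C$ is effective, but we have not computed it. A factor $e^{O(1+L)}$ is also the amount by which $Q$ may change when $N$ is doubled. For $N<1000(1+L)$ we claim sharpness only in the sense of (\ref{intro log}), and for $\delta>1/2$ we do not claim it.
\end{remark}

The paper has three further sections. Section 2 contains the weighted estimate for the Riesz projection. Section 3 passes from weights to Riesz basis bounds, in both directions. In Section 4 we prove the results stated above, ending with the finite dimensional setting.

\section{The Riesz projection and averaged perturbations}

In this section we estimate the Riesz projection for the weights which arise from Avdonin's condition. Throughout the paper we write
\[
\ell:=1+L,\qquad \eps:=4L-1,\qquad \theta:=1-4\mu^*,\qquad I_m:=[mN,(m+1)N),
\]
and $\eps_\pm:=\max(\pm\eps,0)$. Note that $1+\eps K=M^{\eps}$. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants. We write $X\lesssim Y$ if $X\leq e^{C\ell}Y$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

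\subsection{A two-weight inequality}

Let $\mathbf H^p$ denote the Hardy spaces in the upper half plane, and let $R$ be the orthogonal projection of $L^2(\R)$ onto $\mathbf H^2$. For a weight $w$ we put $\|g\|_w^2=\int|g|^2w$, and we use the same subscript for operator norms in $L^2_w(\R)$. Convolution with the Poisson kernel $y/(\pi(x^2+y^2))$ is denoted by $P_y$.

We call $\Phi\in\mathbf H^\infty$ \textit{admissible} if $\inf\re\Phi>0$. The next lemma is a form of the easy half of the Cotlar--Sadosky theorem \cite{CS}.

\begin{lemma}\label{lem:CS}
Let $\Phi$ be admissible, and put $u=\re\Phi$ and $v=\re(1/\Phi)$ on $\R$. Then $u\leq1/v$ and $\|Rg\|_u\leq\|g\|_{1/v}$ for all $g\in L^2(\R)$.
\end{lemma}

\begin{proof}
We have $1/v=|\Phi|^2/u\geq u$. Both $\Phi Rg$ and $\overline{g-Rg}$ belong to $\mathbf H^2$, so their product has integral zero. Hence
\[
\|Rg\|_u^2=\re\int \Phi\, Rg\,\overline g\leq\|Rg\|_u\Big(\int|g|^2\frac{|\Phi|^2}{u}\Big)^{1/2}.\qedhere
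\]
\end{proof}

Our admissible functions will be built with the following map. On a long range of moduli it changes $|\zeta|$ by a bounded factor only, while pushing $\zeta$ away from the imaginary axis.

\begin{lemma}\label{lem:phi}
Let $0<\gamma\leq1/2$ and $T\geq1$. For $\zeta\neq0$ with $\re\zeta\geq0$ define, using principal branches,
\[
\varphi(\zeta)=\zeta\,\frac{1+(T\zeta)^{-\gamma}}{1+(\zeta/T)^{\gamma}}.
\]
Then $\re\varphi(\zeta)>0$ and $\varphi(1/\zeta)=1/\varphi(\zeta)$. If $r:=\max(|\zeta|,1/|\zeta|)\leq T$, then $\re\varphi(\zeta)$ is comparable, with absolute constants, to
\[
|\zeta|\big(\cos\arg\zeta+\gamma\,(r/T)^\gamma\big).
\]
\end{lemma}

\begin{proof}
The identity is immediate. By symmetry assume that $\alpha:=\arg\zeta\in[0,\pi/2]$. Then $\arg\varphi(\zeta)=\alpha-\alpha_1-\alpha_2$, where
\[
\alpha_1=\arg\big(1+(\zeta/T)^\gamma\big),\qquad \alpha_2=-\arg\big(1+(T\zeta)^{-\gamma}\big).
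\]
Both angles lie in $[0,\gamma\alpha]$, and they are positive if $\alpha>0$. So $0\leq\arg\varphi(\zeta)<\pi/2$.

If $0<t\leq1$ and $0\leq\psi\leq\pi/4$, then $1\leq|1+te^{i\psi}|\leq2$ and $\arg(1+te^{i\psi})$ is comparable to $t\psi$. For $r\leq T$ it follows that $|\varphi(\zeta)/\zeta|\in[1/2,2]$ and that $\alpha_1+\alpha_2$ is comparable to $\gamma\alpha(r/T)^\gamma$. Thus $\cos\arg\varphi(\zeta)$ is comparable to $\pi/2-\alpha+\gamma\alpha(r/T)^\gamma$. Considering $\alpha\leq\pi/4$ and $\alpha>\pi/4$ separately gives the claim.
\end{proof}

\subsection{The weight generated by a perturbation}\label{sec:weight}

For a bounded, real, compactly supported function $\mu$ put
\[
G_\mu(z):=2\int_\R\frac{\mu(t)}{t-z}\,dt,\qquad w(x):=\exp\re G_\mu(x+i\ell).
\]
The function $G_\mu$ is bounded in every half plane $\im z\geq y>0$, so $w$ and $1/w$ are bounded. Also, $\im G_\mu(x+iy)=2\pi P_y\mu(x)$.

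With the finite dimensional application in mind, we allow the range of $\mu$ to be off center. We assume that for some $c\in[-L,L]$,
\begin{equation}\label{center}
|\mu(t)-c|\leq L\qquad\forall t\in\R.
\end{equation}
Since $G_\mu'(z)=2\int(\mu(t)-c)(t-z)^{-2}dt$, we then have for $z=x+iy$,
\begin{equation}\label{deriv}
|G_\mu'(z)|\leq\frac{2\pi L}{y},\qquad
|\partial_y\re G_\mu(z)|\leq2L\int_\R\frac{2y|t|\,dt}{(t^2+y^2)^2}=\frac{4L}{y}.
\end{equation}

Let $\bar\mu$ be the function which on each $I_m$ equals the average of $\mu$ over $I_m$. As $\mu-\bar\mu$ has mean zero on $I_m$ and is bounded by $2L$, the contribution of $I_m$ to $G_\mu(z)-G_{\bar\mu}(z)$ is at most $4LN^2/\operatorname{dist}(z,I_m)^2$. Therefore, for every $z$,
\begin{equation}\label{far blocks}
\sum_{m:\ \operatorname{dist}(z,I_m)\geq N/4}\Big|\int_{I_m}\frac{\mu(t)-\bar\mu(t)}{t-z}\,dt\Big|\leq CL.
\end{equation}

\subsection{Local estimates}

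We first control $w$ on an interval of length $4N$. No condition on the averages is needed for this.

\begin{lemma}\label{lem:local}
Assume (\ref{center}) and $N\geq\ell$. Fix $x_0\in\R$, and put
\[
I=[x_0-2N,x_0+2N],\qquad Y=N+\ell,\qquad W=\exp\re G_\mu(x_0+iY).
\]
\begin{itemize}
\item[i.] There exists an admissible $\Phi$ so that $w/W\lesssim K\re\Phi$ and $W/w\lesssim K\re(1/\Phi)$ on $I$.
\item[ii.] If $|\bar\mu|\leq1/4$ then, with $b=P_Y\bar\mu(x_0)$,
\[
\frac1N\int_I\Big(\frac wW+\frac Ww\Big)\lesssim1+4K(L+|c|-|b|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Note that $M=Y/\ell\geq2$. Put
\[
\tau=\frac1{1+\eps_+},\qquad T=e^\pi M,\qquad\gamma=\min\Big(\frac12,\ \max\Big(\eps,\frac1{\log T}\Big)\Big).
\]
Since $K=M^{\eps_+}(1-M^{-|\eps|})/|\eps|$, which is read as $\log M$ if $\eps=0$, we have
\begin{equation}\label{K size}
K\asymp\frac{M^{\eps_+}}{|\eps|+1/\log M}\asymp\frac{M^{\eps_+}}{\eps_-+\gamma}.
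\end{equation}
For $\im z\geq0$ define
\[
\zeta(z)=\exp\big(\tau\,(G_\mu(z+i\ell)-\log W-2\pi ic)\big).
\]
By (\ref{center}), $|\arg\zeta|\leq2\pi\tau L=\frac\pi2(1-\eps_-)$, and so $\cos\arg\zeta\geq\eps_-$. The values of $\zeta$ lie in a compact subset of $\{\re\zeta\geq0\}\setminus\{0\}$. Hence $\Phi:=\varphi\circ\zeta$ is admissible, where $\varphi$ is the map from Lemma \ref{lem:phi}.

Let $x\in I$ and $r=\max(|\zeta(x)|,1/|\zeta(x)|)$. We integrate (\ref{deriv}) vertically from $x+i\ell$ to $x+iY$, and then horizontally to $x_0+iY$. This gives
\[
\log r\leq\tau(4L\log M+4\pi L)\leq\log T.
\]
As $w(x)/W=|\zeta(x)|^{1+\eps_+}$, Lemma \ref{lem:phi} implies that
\[
\frac{w(x)/W}{\re\Phi(x)}\leq\frac{Cr^{\eps_+}}{\eps_-+\gamma(r/T)^\gamma}\leq\frac{Cr^{\eps_+}(T/r)^\gamma}{\eps_-+\gamma}\leq\frac{CT^{\eps_+}}{\eps_-+\gamma}\lesssim K.
\]
In the third inequality we used $\gamma\leq\eps_++1/\log T$. The same computation applies to $1/\Phi=\varphi(1/\zeta)$, and (i) follows.

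By (i) and the Poisson formula, the left hand side in (ii) is
\[
\lesssim K\re\Big(\Phi+\frac1\Phi\Big)(x_0+iN).
\]
At this point $|\zeta|=1$ and $\arg\zeta=2\pi\tau(P_Y\mu(x_0)-c)$. Put $\omega=L-|P_Y\mu(x_0)-c|$. Then $\cos\arg\zeta\leq\frac\pi2\eps_-+2\pi\omega$, so by Lemma \ref{lem:phi} the left hand side in (ii) is
\[
\lesssim K\min\big(1,\ \eps_-+\omega+\gamma T^{-\gamma}\big).
\]
If $L>3/8$ we are done, since then $L-|b|\geq1/8$. If $L\leq3/8$ then $\gamma\geq\eps_+$, and (\ref{K size}) gives $K(\eps_-+\gamma T^{-\gamma})\lesssim1$. It remains to bound $\omega$. The functions $L\pm(\mu-c)$ are nonnegative, and the Poisson kernel at height $Y\geq N$ varies by a factor of at most $4$ on each $I_m$. Hence
\[
\omega=\min_\pm P_Y\big(L\pm(\mu-c)\big)(x_0)\leq4\min_\pm\big(L\pm(b-c)\big)\leq4(L+|c|-|b|).\qedhere
\]
\end{proof}

\subsection{A norm estimate for the Riesz projection}

Denote
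\[
Q_c:=K+\frac{M^{\eps}+4|c|K}{\theta},
\]
so that $Q_0=Q$.

\begin{theorem}\label{thm:R}
If $\mu$ satisfies (\ref{center}) and $|\bar\mu|\leq\mu^*<1/4$, then $\|R\|_w\lesssim Q_c$.
\end{theorem}

\begin{proof}
We may assume that $N\geq\ell$. Otherwise we replace $N$ by a multiple of it in $[\ell,2\ell]$. This preserves the hypothesis, and $Q_c\asymp1/\theta$ for both block lengths.

With $Y=N+\ell$ put $\Psi(z)=\exp G_{\bar\mu}(z+iY)$. We have $|\arg\Psi|\leq2\pi\mu^*<\pi/2$ for $\im z>-Y$, so $\Psi$ is admissible. Let $u=\re\Psi$ and $v=\re(1/\Psi)$ on $\R$. We claim that
\begin{equation}\label{majorants}
P_Nw\lesssim Q_c\,u,\qquad P_N(1/w)\lesssim Q_c\,v.
\end{equation}
Indeed, fix $x_0$ and use the notation of Lemma \ref{lem:local}. By (\ref{far blocks}) we have $|\Psi(x_0)|\asymp W$, while $\cos\arg\Psi(x_0)=\cos2\pi b\geq1-4|b|$. Further, as $1+\eps K=M^\eps$ and $|b|\leq\mu^*$,
\[
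\frac{1+4K(L+|c|-|b|)}{1-4|b|}=K+\frac{M^\eps+4|c|K}{1-4|b|}\leq Q_c.
\]
So Lemma \ref{lem:local}(ii) gives
\[
\frac1N\int_{x_0-2N}^{x_0+2N}w\lesssim Q_c\,u(x_0),\qquad \frac1N\int_{x_0-2N}^{x_0+2N}\frac1w\lesssim Q_c\,v(x_0).
\]
Now apply $P_N$ in the variable $x_0$. The kernel of $P_N$ is comparable to its own moving average over intervals of length $4N$, so $P_Nw\lesssim Q_cP_Nu$. Harnack's inequality in $\im z>-Y$ gives $P_Nu(x)=\re\Psi(x+iN)\leq Cu(x)$. The same holds for $1/w$ and $v$, which proves (\ref{majorants}).

By the Cauchy--Schwarz inequality, $|P_Ng|^2\leq P_N(|g|^2)$ and $|P_Ng|^2\leq P_N(|g|^2w)P_N(1/w)$. With (\ref{majorants}) these yield
\[
\|P_Ng\|_w^2\lesssim Q_c\|g\|_u^2,\qquad\|P_Ng\|_{1/v}^2\lesssim Q_c\|g\|_w^2.
\]
By Lemma \ref{lem:CS}, both $R$ and the identity are contractions from $L^2_{1/v}$ to $L^2_u$. Since $P_NP_N=P_{2N}$, we conclude that
\begin{equation}\label{far part}
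\|P_NRP_N\|_w\lesssim Q_c,\qquad\|P_{2N}\|_w\lesssim Q_c.
\end{equation}

Let $J_m=I_{m-1}\cup I_m\cup I_{m+1}$. The operator $P_NRP_N$ has kernel $(2\pi i)^{-1}(t-x-2iN)^{-1}$. For $x\in I_m$ it follows that
\begin{align*}
&|Rg(x)-R(g\1_{J_m})(x)-P_NRP_Ng(x)|\\
&\qquad\leq\int_{\R\setminus J_m}\frac{2N|g(t)|\,dt}{|t-x|\,|t-x-2iN|}+\int_{J_m}\frac{|g(t)|\,dt}{|t-x-2iN|}\leq CP_{2N}|g|(x).
\end{align*}
Finally, apply Lemma \ref{lem:local}(i) at the center of $I_m$, together with Lemma \ref{lem:CS}, to get
\[
\int_{I_m}|R(g\1_{J_m})|^2w\lesssim KW\int_{J_m}\frac{|g|^2}{\re(1/\Phi)}\lesssim K^2\int_{J_m}|g|^2w.
\]
Summing over $m$, and using (\ref{far part}) and $K\leq Q_c$, completes the proof.
\end{proof}

\section{Bound estimates via generating functions}

Here we relate $A(\Lambda)$ to the weights of Section 2. The use of a generating function for this purpose is classical, see \cite{Pav,HNP,LS}. It will be enough to consider \textit{finite perturbations}, that is, sequences with $\mu_n=0$ for all large $|n|$. For these no convergence issues arise.

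\subsection{The generating function}

Let $\Lambda$ be a finite perturbation, possibly with repeated points, and assume that $|\mu_n-c|\leq L$ for all $n$, where $|c|\leq L$. Put $\mu(t)=\mu_n$ on $[n,n+1)$, and let $w$ be the weight from Section \ref{sec:weight}. The entire function
\[
F(z):=\sin\pi z\prod_n\frac{z-\lambda_n}{z-n}
\]
has zero sequence $\Lambda$. We say that an index $k$ is \textit{regular} if the $\lambda_n$ which lie in $[\lambda_k-\ell,\lambda_k+\ell]$ satisfy (\ref{sep}).

\begin{lemma}\label{lem:F}
For $x\in\R$ we have $|F(x+i\ell)|^2\asymp w(x)$, and $w(x')\asymp w(x)$ if $|x-x'|\leq2\ell$. If $k$ is regular then
\begin{equation}\label{F'}
\frac{w(\lambda_k)}{|F'(\lambda_k)|^2}\asymp\prod_{n\neq k}\Big(1+\frac{\ell^2}{(\lambda_n-\lambda_k)^2}\Big)\lesssim\kappa^2.
\end{equation}
\end{lemma}

\begin{proof}
For $z=x+i\ell$ we have $|\sin\pi z|\asymp1$ and
\[
\log\Big|\frac{F(z)}{\sin\pi z}\Big|^2-\log w(x)=2\re\sum_n\Big(\int_n^{n+\mu_n}\frac{dt}{t-z}-\mu_n\int_n^{n+1}\frac{dt}{t-z}\Big).
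\]
For $|t-n|\leq2\ell$, the integrand differs from $1/(n-z)$ by $O(\ell/|n-z|^2)$. So the sum is $O(\ell^2\sum_n|n-z|^{-2})=O(\ell)$. This proves the first claim, and the second follows from (\ref{deriv}).

By the product formula for the sine, $|F(\lambda_k+i\ell)/F'(\lambda_k)|^2$ equals $\ell^2$ times the product in (\ref{F'}). To bound this product, let $d_1\leq d_2\leq\dots$ be the distances $|\lambda_n-\lambda_k|$, $n\neq k$, and put $p=\lfloor2L\rfloor$. The interval $[\lambda_k-d_j,\lambda_k+d_j]$ contains at least $j+1$ of the $\lambda_n$, and two of their indices differ by at least $j$. Hence $2d_j\geq j-2L$. For $j\leq p+1$ we also have $2d_j\geq j\delta$. This follows from regularity if $d_j\leq\ell$, and from $j\leq2\ell$ otherwise. Thus
\[
2d_j\geq\begin{cases}j\delta,&j\leq p,\\ \max(\delta,1-\{2L\}),&j=p+1,\\ j-p-1,&j\geq p+2.\end{cases}
\]
Since $\prod_{j\geq1}(1+4\ell^2/j^2)=\sinh(2\pi\ell)/(2\pi\ell)\lesssim1$, the estimate follows.
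\end{proof}

Let $PW$ be the space of functions $f(z)=\int_{-1/2}^{1/2}\phi(t)e^{2\pi izt}dt$, with the norm $\|f\|=\|f\|_{L^2(\R)}=\|\phi\|_{L^2}$. Plancherel's theorem gives $\|f\|\asymp\|f(\cdot+i\ell)\|$, and by the Paley--Wiener theorem $F(z)/(z-\lambda_n)\in PW$. So for a finitely supported sequence $\{b_n\}$, the function $f(z)=F(z)\sum b_n/(z-\lambda_n)$ satisfies
\begin{equation}\label{f norm}
\|f\|^2\asymp\int_\R\Big|\sum_n\frac{b_n}{x+i\ell-\lambda_n}\Big|^2w(x)\,dx.
\end{equation}
We also note that replacing $[0,1]$ by $[-1/2,1/2]$ does not affect Riesz basis bounds.

\subsection{An estimate from below}

\begin{proposition}\label{prop:below}
Let $\Lambda$ be as above and let $S$ be a finite set of regular indices. Then for all coefficients $a_n$,
\[
\sum_{n\in S}|a_n|^2\lesssim\kappa^2\|R\|_w^2\,\Big\|\sum_{n\in S}a_ne^{2\pi i\lambda_nt}\Big\|^2_{L^2[-1/2,1/2]}.
\]
\end{proposition}

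\begin{proof}
Put $b_n=\overline{a_n}/F'(\lambda_n)$ for $n\in S$, and let $f$ be as in (\ref{f norm}). Then $f(\lambda_n)=\overline{a_n}$ on $S$, and so
\[
\sum|a_n|^2=\sum a_nf(\lambda_n)\leq\|f\|\,\Big\|\sum a_ne^{2\pi i\lambda_nt}\Big\|_{L^2[-1/2,1/2]}.
\]
By (\ref{F'}) we have $\sum|b_n|^2w(\lambda_n)\lesssim\kappa^2\sum|a_n|^2$. In view of (\ref{f norm}), it is therefore enough to show that $U(x):=\sum b_n/(x+i\ell-\lambda_n)$ satisfies
\begin{equation}\label{U}
\|U\|_w^2\lesssim\|R\|_w^2\sum|b_n|^2w(\lambda_n).
\end{equation}

Let $g=Uw$. Cauchy's formula gives
\[
\|U\|_w^2=\int g\overline U=2\pi i\sum\overline{b_n}\,Rg(\lambda_n+i\ell).
\]
The function $h(z)=\exp(G_\mu(z+i\ell)/2)$ is invertible in $\mathbf H^\infty$. It satisfies $|h|^2=w$ on $\R$ and, by (\ref{deriv}), $|h(x+i\ell)|^2\asymp w(x)$. Applying the Poisson formula to $Rg/h\in\mathbf H^2$, we get
\[
\sum_n\frac{|Rg(\lambda_n+i\ell)|^2}{w(\lambda_n)}\lesssim\sum_nP_\ell\Big(\frac{|Rg|^2}{w}\Big)(\lambda_n)\leq C\|Rg\|_{1/w}^2.
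\]
The last step holds since $|\lambda_n-n|\leq2\ell$, so that $\sum_n\ell/((x-\lambda_n)^2+\ell^2)\leq C$. By duality $\|R\|_{1/w}=\|R\|_w$, and also $\|g\|_{1/w}=\|U\|_w$. Now (\ref{U}) follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An estimate from above}

For the converse we use the vector $\{k^{-1/2}\}$, which is nearly extremal in Hilbert's inequality. Each of its entries is spread over one block.

\begin{proposition}\label{prop:above}
Let $\Lambda$ be a finite perturbation which satisfies (\ref{sep})--(\ref{avg}) with $N\geq2\ell$. Let $D$ be an even integer with $D^{\theta/4}\geq4$. Assume that for $1\leq k\leq D/2$,
\[
\int_{I_{-k}}w\geq\Gamma_1\Big(\frac Dk\Big)^{4\mu^*},\qquad B_k:=\sum_{n\in I_k}\frac1{|F'(\lambda_n)|^2}\geq\Gamma_2\Big(\frac kD\Big)^{4\mu^*}.
\]
Then $A(\Lambda)\lesssim N^2\theta^2/(\Gamma_1\Gamma_2)$.
\end{proposition}

\begin{proof}
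Put $b_n=(kB_k)^{-1/2}|F'(\lambda_n)|^{-2}$ for $n\in I_k$, $1\leq k\leq D/2$, and $b_n=0$ otherwise. Let $f$ be as in (\ref{f norm}). Since $E(\Lambda)$ is a Riesz basis, it is a frame with the same bounds, and so
\[
A(\Lambda)\|f\|^2\leq\sum_n|f(\lambda_n)|^2=\sum_{k\leq D/2}\frac1k\leq2\log D.
\]

Let $1\leq r\leq\sqrt D$ and $x\in I_{-r}$. If $b_n\neq0$ then $\lambda_n-x\geq\ell$. Hence $\re(\lambda_n-x-i\ell)^{-1}$ is positive, and it is at least $1/(8kN)$ when $n\in I_k$ with $k\geq r$. As $\sum_{n\in I_k}b_n=(B_k/k)^{1/2}$, we obtain
\[
\Big|\sum_n\frac{b_n}{x+i\ell-\lambda_n}\Big|\geq\frac{\sqrt{\Gamma_2}}{8ND^{2\mu^*}}\sum_{k=r}^{D/2}k^{-1-\theta/2}\geq\frac{\sqrt{\Gamma_2}}{8ND^{2\mu^*}}\cdot\frac{r^{-\theta/2}}{\theta},
\]
where the last step uses $D^{\theta/4}\geq4$. Since $4\mu^*+\theta=1$, the estimate (\ref{f norm}) gives
\[
\|f\|^2\gtrsim\frac{\Gamma_1\Gamma_2}{N^2\theta^2}\sum_{r\leq\sqrt D}\frac1r\geq\frac{\Gamma_1\Gamma_2}{2N^2\theta^2}\log D.\qedhere
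\]
\end{proof}

\section{Riesz basis bounds in Avdonin's theorem}

We now prove the estimates announced in the introduction, and then transfer the first of them to finite dimensions.

\subsection{The lower estimate}

The case $c=0$ of the following theorem is (\ref{intro lower}).

\begin{theorem}\label{thm:main}
Let $\Lambda$ satisfy (\ref{sep}) and (\ref{avg}) with $\mu^*<1/4$. Assume that $|\mu_n-c|\leq L$ for all $n$, where $|c|\leq L$. Then $E(\Lambda)$ is a Riesz basis in $L^2[0,1]$, and
\[
A(\Lambda)\geq e^{-C(1+L)}\,\delta^{2\lfloor2L\rfloor}\big(\delta+1-\{2L\}\big)^2\Big(K+\frac{M^{4L-1}+4|c|K}{1-4\mu^*}\Big)^{-2}.
\]
\end{theorem}

\begin{proof}
The basis property is Avdonin's theorem. Fix a finite set of indices $S$, and replace $\mu_n$ by $0$ for $n\notin[-DN,DN)$. The resulting finite perturbation still satisfies (\ref{avg}) and $|\mu_n-c|\leq L$. If the integer $D$ is large, then the points $\lambda_n$, $n\in S$, are unchanged and all indices in $S$ are regular. Now apply Proposition \ref{prop:below} and Theorem \ref{thm:R}. The bound obtained does not depend on $S$.
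\end{proof}

\subsection{Sharpness}

In this subsection $D$ is an even integer with $D^{\theta/4}\geq4$. All our sequences have $\mu_n=0$ outside of $[-DN,DN)$, and their block averages are
\begin{equation}\label{skeleton}
\bar\mu=\mu^*\big(\1_{[0,DN)}-\1_{[-DN,0)}\big).
\end{equation}
A direct integration gives
\begin{equation}\label{skeleton weight}
\exp\re G_{\bar\mu}(z)=\Big|\frac{(DN)^2-z^2}{z^2}\Big|^{2\mu^*}.
\end{equation}
We start with a truncated form of the classical example of Levinson \cite{Levinson}. For the untruncated sequence the exact bound is computed in \cite{ABM}.

\begin{example}\label{ex:Levinson}
If $\mu^*\leq L$ and $\delta\leq1/2$ then $A_*\leq C\theta^2$.
\end{example}

\begin{proof}
Take $\mu=\bar\mu$ as in (\ref{skeleton}), with $N=10$. Since $|\mu_n|\leq\mu^*$, this sequence satisfies (\ref{sep})--(\ref{avg}) for all the parameters in question. We estimate its bound by applying Section 3 with $L=1/4$ and $N=10$, so that all constants are absolute. By (\ref{skeleton weight}), $w\asymp(D/k)^{4\mu^*}$ on $I_{\pm k}$ for $1\leq k\leq D/2$. By Lemma \ref{lem:F}, Proposition \ref{prop:above} applies with $\Gamma_1\asymp\Gamma_2\asymp1$.
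\end{proof}

To produce the remaining factors we insert a cluster into each block on the right and a gap into each block on the left, without changing the averages. A single cluster and a single gap of this kind form the periodic example in \cite{CLZ}.

\begin{theorem}\label{thm:sharp}
Let $L>0$, $0\leq\mu^*<1/4$, $\mu^*\leq L$, $0<\delta\leq1/2$ and $N\geq1000(1+L)$. Then there exists an increasing sequence $\Lambda$ which satisfies (\ref{sep})--(\ref{avg}) and
\[
A(\Lambda)\leq e^{C(1+L)}(\kappa Q)^{-2}.
\]
\end{theorem}

\begin{proof}
Put $\rho=1-\mu^*/L$ and $s=\lfloor\rho N/16\rfloor$. Note that
\begin{equation}\label{theta Q}
\theta Q=1+4L\rho K.
\end{equation}
If $L>1/3$ then $\rho\geq1/4$, and so $s\geq10\ell$. If $s<10\ell$ we therefore have $L\leq1/3$, $\kappa\leq3$ and $\rho K\leq\rho M\leq C$, and Example \ref{ex:Levinson} suffices. From now on assume that $s\geq10\ell$.

\textit{Step 1: The construction.} Let $n_m=mN+\lfloor N/2\rfloor$ and $J=\lfloor2L/(1-\delta)\rfloor\leq4L$. In each block $I_m$ with $0\leq m<D$ put
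\[
\mu_{n_m+j}=\begin{cases}L,&-s\leq j<0,\\ L-(1-\delta)j,&0\leq j\leq J,\\ -L,&J<j\leq J+s,\end{cases}
\]
and let $\mu_n=\beta_+$ on the rest of the block. In each block $I_m$ with $-D\leq m<0$ put
\[
\mu_{n_m+j}=\sgn(j)\min\big(L,(s-|j|)/2\big),\qquad|j|\leq s,
\]
and let $\mu_n=\beta_-$ on the rest of the block. The constants $\beta_\pm$ are chosen so that (\ref{skeleton}) holds.

We check that $|\beta_\pm|\leq\min(L,1/2)$. Each of the two patterns occupies at most $3s\leq3\rho N/16$ indices. The second pattern has sum $0$. The first has sum $(J+1)(2L-(1-\delta)J)/2$, which lies in $[0,2L]$: it equals $L$ if $J=0$, and is at most $J(1-\delta)$ otherwise. Hence
\[
-\frac{4L}N\leq\beta_+\leq\frac{\mu^*}{1-3\rho/16},\qquad0\leq-\beta_-\leq\frac{\mu^*}{1-3\rho/16}.
\]
As $\mu^*=(1-\rho)L$ and $\mu^*<1/4$, the claim follows. In particular (\ref{bdd}) holds.

Next, consider the places where $\mu_{n+1}<\mu_n$. Within the first pattern the drop is at most $1-\delta$, and this pattern is entered and left without a drop. Everywhere else the drop is at most $1/2\leq1-\delta$. So $\lambda_{n+1}-\lambda_n\geq\delta$ for all $n$, and (\ref{sep}) holds.

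\textit{Step 2: The weight.} Let $m=\pm k$ with $1\leq k\leq D/2$, and let $|x-n_m|\leq s/2$. We claim that
\begin{equation}\label{spike}
w(x)\asymp\Big(\frac Dk\Big)^{4\mu^*}\Big(\frac{s}{\ell+|x-n_m|}\Big)^{\mp4L}.
\end{equation}
Put $z=x+i\ell$. By (\ref{skeleton weight}), $\bar\mu$ contributes the first factor. By (\ref{far blocks}), the part of $\mu-\bar\mu$ outside of $I_m$ contributes $O(L)$ to $\log w(x)$. On $I_m$ we have
\[
\mu(t)-\bar\mu(t)=\mp L\sgn(t-n_m)\1_{|t-n_m|<s}+(\beta_\pm\mp\mu^*)-\beta_\pm\1_{|t-n_m|<s}+e(t),
\]
where $|e|\leq2L$ and $e$ is supported on a set of measure $O(\ell)$. As $|t-z|\geq\ell$, the term $e$ contributes $O(\ell)$. Each of the two middle terms is a bounded constant on an interval whose endpoints are at comparable distances from $z$, so it contributes $O(1)$. With $z'=z-n_m$, the first term contributes
\[
\mp2L\log\frac{|s^2-z'^2|}{|z'|^2}=\mp4L\log\frac s{\ell+|x-n_m|}+O(L).
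\]
This proves (\ref{spike}).

\textit{Step 3: The sums over the blocks.} Denote
\[
\Gamma=\int_0^{s/2}\Big(\frac s{\ell+t}\Big)^{4L}dt.
\]
We show that Proposition \ref{prop:above} applies with $\Gamma_1\gtrsim\Gamma$ and $\Gamma_2\gtrsim\kappa^2\Gamma$. The first bound is immediate from (\ref{spike}). For the second, Lemma \ref{lem:F} gives $|F'(\lambda_n)|^{-2}\gtrsim1/w(n)$. Summing over $0\leq n-n_k\leq s/2$ we get $B_k\gtrsim\Gamma(k/D)^{4\mu^*}$. This is enough if $L\leq1/3$, since then $\kappa\leq3$.

If $L>1/3$ then $\Gamma\asymp(s/\ell)^{4L}$, and we use only the term $n=n_k$. Let $p=\lfloor2L\rfloor$. For $1\leq j\leq p+1$ we have
\[
\lambda_{n_k+j}-\lambda_{n_k}=\max(\delta j,\,j-2L).
\]
This is at most $2\ell\delta$ for $j\leq p$, and at most $2\ell(\delta+1-\{2L\})$ for $j=p+1$. So the product in (\ref{F'}) is $\gtrsim\kappa^2$, and by (\ref{spike}),
\[
B_k\geq|F'(\lambda_{n_k})|^{-2}\gtrsim\kappa^2/w(n_k)\gtrsim\kappa^2\Gamma(k/D)^{4\mu^*}.
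\]
In both cases we conclude that
\begin{equation}\label{Gamma bound}
A(\Lambda)^{-1/2}\gtrsim\frac{\kappa}{\theta}\cdot\frac\Gamma N.
\end{equation}

\textit{Step 4: Comparison with $Q$.} If $L>1/3$ then $s\asymp N$ and $K\leq3M^\eps$. So $\Gamma/N\asymp M^\eps\gtrsim\theta Q$, and we are done.

Let $L\leq1/3$ and write $K(X)=\int_1^Xt^{\eps-1}dt$. The substitution $t\mapsto s/(\ell+t)$ gives $\Gamma\geq s\int_2^{s/\ell}t^{\eps-1}dt$. Since $s\asymp\rho N$ and $10\leq s/\ell\asymp\rho M$, it follows that $\Gamma/N\gtrsim\rho K(\rho M)$. On the other hand,
\[
K=K(1/\rho)+\rho^{-\eps}K(\rho M).
\]
Here $\rho K(1/\rho)\leq1$. Also $\rho^{-\eps}\leq e$. This is clear if $\eps\leq0$, and if $\eps>0$ it follows from $\rho\geq1-1/(4L)=\eps/(1+\eps)$. By (\ref{theta Q}) we obtain $\theta Q\lesssim1+\Gamma/N$. If $\Gamma\geq N$ the theorem follows from (\ref{Gamma bound}), and otherwise it follows from Example \ref{ex:Levinson}.
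\end{proof}

\subsection{Blocks of arbitrary length}

When $N$ is small compared with $L$, there may be no room for the patterns above. The estimate nevertheless remains correct on a logarithmic scale.

\begin{corollary}\label{cor:log}
Let $L\geq1$, $N\geq2$, $0<\delta\leq1/2$ and $0\leq\mu^*<1/4$. Then $\log(1/A_*)$ is comparable, with absolute constants, to the expression (\ref{intro log}).
\end{corollary}

\begin{proof}
We have $\kappa\leq\delta^{-2L-1}$ and $Q\leq2M^{4L-1}/\theta$, so the upper estimate for $\log(1/A_*)$ follows from Theorem \ref{thm:main}. In the other direction, Example \ref{ex:Levinson} and Theorem \ref{thm:sharp} give
\[
\log\frac1{A_*}\geq2\log\frac1\theta-C,\qquad\log\frac1{A_*}\geq6L\log\Big(1+\frac NL\Big)-CL.
\]
For $N<1000\ell$ the second inequality is trivial, as $A_*\leq1$. It remains to prove that $\log(1/A_*)\geq C^{-1}L\log(1/\delta)$, which also absorbs the negative terms above.

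Let $q=\lfloor1/\delta\rfloor$, so that $q\geq2$ and $q^2\geq1/\delta$. We construct sequences of distinct points in $q^{-1}\Z$ for which all block averages vanish. If $L<28$, put $\lambda_0=-1+1/q$, $\lambda_1=2-1/q$, and $\lambda_n=n$ otherwise. Testing on the frequencies $\lambda_{-1}$ and $\lambda_0$ gives
\[
A(\Lambda)\leq1-\frac{\sin(\pi/q)}{\pi/q}\leq\frac1q.
\]

If $L\geq28$, let $k=\lfloor L/4\rfloor\geq7$, and let $x_1>x_2>\dots$ be the non-integers among $-1/q,\dots,-k/q$. Since $N\geq2$, for each $x_j$ we can choose $m_j\in\{3j-3,3j-2\}$ so that $m_j$ and $m_j+1$ lie in the same block. Put
\[
\lambda_{m_j}=x_j,\qquad\lambda_{m_j+1}=2m_j+1-x_j,
\]
and $\lambda_n=n$ otherwise. These points are distinct, $|\mu_n|\leq4k\leq L$, and the perturbations cancel in pairs. Moreover, $\Lambda$ contains $-1/q,\dots,-k/q$. We test on $e^{-2\pi ikt/q}(1-e^{2\pi it/q})^{k-1}$ over $[-1/2,1/2]$. The squares of its coefficients sum to at least $4^{k-1}/k$, and so
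\[
A(\Lambda)\leq k\sin^{2k-2}\frac\pi{2q}\leq kq^{-(k-1)}\leq q^{-(k-1)/2}.\qedhere
\]
\end{proof}

\subsection{Finite dimensions}

Let $\Theta=\{t_j\}_{j=0}^{d-1}$ be distinct points of $\R/\Z$, and let $A(\Theta)$ be the largest constant for which
\[
A(\Theta)\int_0^1|p(e^{2\pi it})|^2dt\leq\frac1d\sum_{j=0}^{d-1}|p(e^{2\pi it_j})|^2
\]
holds for all polynomials $p$ of degree less than $d$. Equivalently, $dA(\Theta)$ is the square of the least singular value of the matrix $V=(e^{2\pi ikt_j})_{k,j=0}^{d-1}$. Up to normalization, $A(\Theta)^{-1/2}$ is the \textit{$2$-norm Lebesgue constant} of \cite{AT}.

Put $\lambda_{j+dm}=d(t_j+m)$. It is known that $A(\Theta)=A(\Lambda)$, see \cite{AN,ACL}, and we recall the reason. If $\psi_j(t)=\sum_ma_{j+dm}e^{2\pi i\lambda_{j+dm}t}$, then $\psi_j(t+k/d)=e^{2\pi ikt_j}\psi_j(t)$. So the vector $\psi=(\psi_j)$ satisfies
\[
\Big\|\sum a_ne^{2\pi i\lambda_nt}\Big\|^2_{L^2[0,1]}=\int_0^{1/d}|V\psi|^2,\qquad\sum|a_n|^2=d\int_0^{1/d}|\psi|^2,
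\]
and such vectors are dense in $L^2([0,1/d];\mathbb C^d)$.

Theorem \ref{thm:main} therefore also replaces the exponential bound in the finite dimensional version of Avdonin's theorem in \cite{AN} by a polynomial one. When the block is a full period, no assumption on the averages is needed.

\begin{corollary}\label{cor:AT}
Let $d\geq2$ and $L>0$, and let $t_j=(j+\mu_j)/d$ with $|\mu_j|\leq L$. If the points are $\delta/d$-separated modulo $1$, then
\[
A(\Theta)^{-1/2}\leq e^{C(1+L)}\,\kappa\,\Big(1+\int_1^{1+d/(1+L)}t^{4L-2}dt\Big).
\]
In particular, if $L<1/2$ then, with no separation assumption,
\[
A(\Theta)^{-1/2}\leq\frac{C}{1-2L}\int_1^dt^{4L-2}dt.
\]
For fixed $1/4<L<1/2$ the right hand side is $O(d^{4L-1})$, and for $L=1/4$ it is $O(\log d)$.
\end{corollary}

\begin{proof}
Let $c=-\frac1d\sum_j\mu_j$, so that $|c|\leq L$. The translate $\Lambda+c$ has the same bounds as $\Lambda$, and it satisfies the hypotheses of Theorem \ref{thm:main} with $N=d$ and $\mu^*=0$. In this case $Q_c=1+(4L+4|c|)K\lesssim1+K$, which gives the first estimate. If $L<1/2$ we may take $\delta=1-2L$, and then $\kappa=1/(2-4L)$.
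\end{proof}

\begin{remark}
For $1/4<L<1/2$ the order $d^{4L-1}$ is attained, by the example in \cite{CLZ}. For $L=1/4$ there is no bound independent of $d$, see \cite{MS}.
\end{remark}

\end{document}
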